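\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainremark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rmM}{\mathrm{M}}

\title{Theta Cycles Modulo $p^2$ by Linear Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ahlgren, Raum, and Richter determined a large part of the theta cycle modulo~$p^2$
of a modular form~$f$ of weight $k<p$. We give a short proof of both of their main
theorems. For $a\ge2$ the series $\theta^{a+n(p-1)}f$ is an affine function of~$n$
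modulo~$p^2$. Together with a one-step recursion in~$a$, this reduces all
estimates modulo~$p^2$ to those for $\theta f$ and~$\theta^pf$. The argument also
gives new exact values: for fixed~$k$ and $p\to\infty$, the proportion of the
cycle that is known exactly rises from~50\% to~100\%.

\smallskip\noindent
\textbf{Keywords:} theta operator, theta cycle, weight filtration.\\
\textbf{MSC Primary:} 11F33. \textbf{MSC Secondary:} 11F11.
\end{abstract}

Fix a prime $p\ge5$, and write $\rmM_w$ for the module of modular forms of
weight~$w$ on $\mathrm{SL}_2(\ZZ)$ with coefficients in~$\ZZ_{(p)}$. The
\emph{weight filtration} $\omega_{p^m}(g)$ of a series $g\in\ZZ_{(p)}[[q]]$ is the
least~$w$ for which $g$ is congruent modulo~$p^m$ to an element of~$\rmM_w$. With
$\theta=q\,\mathrm d/\mathrm dq$, the filtrations of the iterates $\theta^if$ of a
modular form~$f$ make up its \emph{theta cycle} modulo~$p^m$.

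The cycles modulo~$p$ were described by Tate and Jochnowitz~\cite{J}.
Modulo~$p^2$, Chen and Kiming~\cite{CK} treated $i=1$, and Kim and Lee~\cite{KL}
treated $i\equiv0$ and $i\equiv1-k\pmod p$, where $k$ is the weight of~$f$. The
first results on long segments of the cycle are two theorems of Ahlgren, Raum, and
Richter~\cite{ARR}. The purpose of this paper is to prove them more simply.

In all that follows we assume that
\[
  0<k<p,\qquad f\in\rmM_k,\qquad \omega_p(f)=k,
\]
and we define $t(i)$ by
\[
  \omega_{p^2}(\theta^if)=k+2i+t(i)\,p(p-1).
\]
The first theorem concerns the start of the cycle.

\begin{maintheorem}[{\cite[Theorem A]{ARR}}]\label{thm:A}
We have $t(0)=0$ and $t(p-k+1)=t(p)=1$. For every other $i$ with $0<i<p$ we have
$t(i)=2$.
\end{maintheorem}

The second concerns the indices
\begin{equation}\label{eq:range}
  i=np+i',\qquad 1\le n<p,\quad 0\le i'\le p-k+1 .
\end{equation}
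Following~\cite{ARR}, such an index is \emph{exceptional} when $p$ divides
$i^2+(k-1)i-n^2$.

\begin{maintheorem}[{\cite[Theorem C]{ARR}}]\label{thm:B}
Let $i$ satisfy~\eqref{eq:range}. If $i$ is not exceptional and
$i'\le p-k+1-n$, then
\[
  t(i)=\begin{cases}1,&\text{if } i'<n;\\ 2,&\text{if } i'\ge n.\end{cases}
\]
In all other cases $t(i)\le1$.
\end{maintheorem}

Our proof moves through the cycle in steps of $p-1$ rather than~$p$. With no
further work it gives the next result, which goes beyond~\cite{ARR}.

\begin{maintheorem}\label{thm:C}
Let $i=a+n(p-1)$ with $2\le a\le p-k+1$ and $n\ge0$. If
$n(2a+k-1)\not\equiv a(a+k-1)\pmod p$, then
\[
  t(i)=\Big\lceil\frac{p+1+a-2n}{p}\Big\rceil .
\]
\end{maintheorem}

\begin{mainremark}\leavevmode
\begin{enumerate}
\item[(1)] Theorem~\ref{thm:B} contains every case of \cite[Theorem C]{ARR}. This
includes the boundary cases $i'=0$ and $i'=p-k+1$, which are quoted there
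from~\cite{KL} and are proved here along with the rest. The corollaries on low
points in~\cite{ARR} are deduced from these two theorems, and we do not repeat
that deduction.
\item[(2)] Theorem~\ref{thm:C} applies to at least $(p-k)(p-1)$ of the $p(p-1)$
positions in a period (Remark~\ref{rm:count}). The exact values in~\cite{ARR}
cover asymptotically half of them.
\item[(3)] For $f=\Delta$, $p=13$, $a=2$, and $n=11$, Theorem~\ref{thm:C} gives
$\omega_{13^2}(\theta^{134}\Delta)=280$. This agrees with an example in the
introduction of~\cite{ARR} which lies outside the range of Theorems~\ref{thm:A}
and~\ref{thm:B}.
\end{enumerate}
\end{mainremark}

We compare the two proofs. In~\cite{ARR} each $\theta^if$ is expanded in powers
of~$E_2$, and five ranges of~$i$ are analyzed separately. In the main range the
expansion is cut into four sums. Two of these are resummed using the theorems of
Lucas and Wilson, and the comparison of filtrations distinguishes ordinary from
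non-ordinary forms.

Here we subtract from $\theta^if$, where $i=a+n(p-1)$, an explicit multiple of
$pE_2^p\,\theta^{a-1}f$, and we bound the power of $E_{p-1}$ in the denominator of
the remainder. A first order differential operator carries the remainder at~$a$ to
the remainder at~$a+1$, at the cost of one power of~$E_{p-1}$. By Fermat's little
theorem the remainder is affine in~$n$. So only $(a,n)=(1,0)$ and $(1,1)$, that is
$\theta f$ and $\theta^pf$, have to be examined. No resummation is needed and
ordinarity plays no role. In the coordinates $(a,n)$, the quadratic congruence
defining the exceptional indices is linear in~$n$.

Several ingredients come from earlier work. Our pole order is a rescaling of the
factor filtration of~\cite{ARR}, the term that we subtract is the outcome of the
resummation in that paper, and our estimate for $\theta^pf$ is the one in the
proof of \cite[Proposition 2.4]{ARR}. The congruence~\eqref{eq:E2} for~$E_2$ is
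due to Ahlgren, Hanson, Raum, and Richter~\cite{AHRR}, who refined a congruence
from~\cite{CK}. The $p$-adic interpolation of powers of~$\theta$ goes back to
Serre~\cite[\S2]{S}; see also Andreatta and Iovita~\cite[\S4]{AI}. What we add is
the recursion, and the use of interpolation to bound the remainders. We prove
everything that we use apart from the classical facts at the start of
Section~\ref{sec:prelim}.

Theorem~\ref{thm:A} is proved in Section~\ref{sec:first}, and
Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:later}.

\section{Preliminaries}\label{sec:prelim}

All series lie in $\ZZ_{(p)}[[q]]$. Put
\[
  A=E_{p-1}=1-\frac{2(p-1)}{B_{p-1}}\sum_{m\ge1}\sigma_{p-2}(m)q^m,
  \qquad
  P=\frac{E_2}{12}=\frac1{12}-2\sum_{m\ge1}\sigma_1(m)q^m .
\]
We rely on the following facts. See \cite[\S\S2, 5]{Z} and \cite[\S3]{SD} for the
first, and \cite[Theorem 2, Lemma 5]{SD} and \cite[Th\'eor\`eme 1]{S} for the
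other two.
\begin{enumerate}
\item[(F1)] The series $E_4,E_6,P$ are algebraically independent, and
$\bigoplus_w\rmM_w=\ZZ_{(p)}[E_4,E_6]$. We have $\theta P=P^2-E_4/144$. For
$h\in\rmM_w$ the Serre derivative $\partial h=\theta h-wPh$ lies in~$\rmM_{w+2}$.
\item[(F2)] We have $A\equiv1$ and $12P\equiv E_{p+1}\pmod p$. If two modular
forms are nonzero modulo~$p$ and congruent modulo~$p^m$, then their weights are
congruent modulo $p^{m-1}(p-1)$.
\item[(F3)] If $h$ is a nonzero modular form modulo~$p$, then
$\omega_p(Ph)=\omega_p(h)+p+1$. Moreover $\omega_p(\theta h)\le\omega_p(h)+p+1$,
with equality if $p\nmid\omega_p(h)$.
\end{enumerate}

\subsection{Pole orders}

The \emph{pole order} of a series $g$ in weight~$w$ is
\[
  \nu_w(g)=\inf\big\{r\in\ZZ\;:\;A^rg\equiv h\ (\mathrm{mod}\ p^2)
  \text{ for some }h\in\rmM_{w+r(p-1)}\big\}\in\ZZ\cup\{\pm\infty\}.
\]
If the condition holds for~$r$, then it holds for $r+1$, as we see on multiplying
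by~$A$.

\begin{lemma}\label{la:nu}\leavevmode
\begin{enumerate}
\item[(1)] For $\lambda,\mu\in\ZZ_{(p)}$ we have
$\nu_w(\lambda g+\mu h)\le\max\{\nu_w(g),\nu_w(h)\}$. Equality holds if $\lambda$
is a unit and $\nu_w(g)>\nu_w(h)$.
\item[(2)] For $s\in\ZZ$ we have $\nu_{w+s(p-1)}(A^sg)=\nu_w(g)-s$.
\item[(3)] If $\omega_p(g)=w+s(p-1)$ with $s\in\ZZ$, then $\nu_w(pg)=s$.
\item[(4)] If $g\not\equiv0\pmod p$ and $\nu_w(g)<\infty$, then
$\omega_{p^2}(g)=w+\lceil\nu_w(g)/p\rceil\,p(p-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series with $\nu_w\le r$ form a $\ZZ_{(p)}$-module, which gives~(1), and (2)
is immediate from the definition. Since $pA^r\equiv p\pmod{p^2}$, we have
$\nu_w(pg)\le r$ exactly when $g$ is congruent modulo~$p$ to an element of
$\rmM_{w+r(p-1)}$. This gives~(3). Since $A^p\equiv1\pmod{p^2}$, we have
$\nu_w(g)\le sp$ exactly when $g$ is congruent modulo~$p^2$ to an element of
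$\rmM_{w+sp(p-1)}$. By~(F2) no other weights can occur, and (4) follows.
\end{proof}

\subsection{A modified theta operator}

Define
\[
  D_w\,g=\theta g-w\,pP^pg .
\]

\begin{lemma}\label{la:D}
For every series $g$ we have $\nu_{w+2}(D_w\,g)\le\nu_w(g)+1$.
\end{lemma}

\begin{proof}
We first recall the proof of \cite[Theorem 1.2]{AHRR}. Modulo~$p$ we have
$pB_{p-1}\equiv-1$ by von Staudt--Clausen, and $m\sigma_{p-2}(m)\equiv\sigma_1(m)$
for $p\nmid m$. We also have $P^p\equiv P(q^p)$ and
$\sigma_1(pm)\equiv\sigma_1(m)$. Therefore
\[
  \theta A\equiv-2p\sum_{p\nmid m}\sigma_1(m)q^m\equiv p(P-P^p)\pmod{p^2},
\]
and so
\begin{equation}\label{eq:E2}
  \frac{\partial A}{A}=\frac{\theta A}{A}-(p-1)P\equiv P-pP^p\pmod{p^2}.
\end{equation}
Now suppose that $g\equiv A^{-r}h\pmod{p^2}$ with $h\in\rmM_{w+r(p-1)}$. The
product rule and~\eqref{eq:E2} give
\[
  D_w\,g=(\theta g-wPg)+w(P-pP^p)g
  \equiv A^{-r-1}\big(A\,\partial h+(w-r)\,h\,\partial A\big)\pmod{p^2},
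\]
and the last bracket lies in $\rmM_{w+2+(r+1)(p-1)}$.
\end{proof}

\subsection{The iterates $\theta^{p-k+1}f$ and $\theta^pf$}

\begin{lemma}\label{la:two}
We have
\[
  \omega_p(\theta^{p-k+1}f)\le k+2(p-k+1)
  \qquad\text{and}\qquad
  \nu_{k+2p}(\theta^pf+pP^pf)\le k-1 .
\]
\end{lemma}

\begin{proof}
We use a standard expansion; compare \cite[(65) and \S5.3]{Z}. Let $\delta$ be the
derivative with respect to~$P$ on $\ZZ_{(p)}[E_4,E_6,P]$. By~(F1) the derivation
$\delta\theta-\theta\delta$ multiplies each generator, and hence each homogeneous
element, by its weight. Induction gives
$\delta\theta^if=i(i+k-1)\theta^{i-1}f$. If $f_j\in\rmM_{k+2j}$ denotes the
constant term of $\theta^jf$ as a polynomial in~$P$, then Taylor's formula reads
\[
  \theta^if=\sum_{r=0}^i\binom ir\frac{(i+k-1)!}{(i+k-1-r)!}\,f_{i-r}P^r .
\]
For $i=p-k+1$ all coefficients with $r>0$ are divisible by~$p$, which proves the
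first claim.

Let $i=p$. The coefficient with $r=p$ is $k(k+1)\cdots(k+p-1)\equiv-p\pmod{p^2}$
by Wilson's theorem. The coefficients with $0<r<p$ are divisible by~$p$, and those
with $k\le r<p$ by~$p^2$. Modulo~$p^2$, the series $\theta^pf+pP^pf$ is therefore
a linear combination of~$f_p$ and the series
$pf_{p-r}P^r\equiv pf_{p-r}(E_{p+1}/12)^rA^{-r}$ with $0<r<k$. Each of these has
pole order at most $k-1$ in weight $k+2p$.
\end{proof}

\subsection{The theta cycle modulo $p$}

By~(F3) we have $\omega_p(\theta f)=k+p+1$. So for some $m$ prime to~$p$ the
coefficient of $q^m$ in~$f$ is a unit, and no $\theta^bf$ vanishes modulo~$p$.
Since $\theta^bf$ is congruent modulo~$p$ to a form of weight $k+b(p+1)$, we can
define integers $\rho(b)$ by
\[
  \omega_p(\theta^bf)=k+2b+\rho(b)(p-1).
\]
We need only the following part of the description in~\cite{J}.

\begin{lemma}\label{la:rho}\leavevmode
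\begin{enumerate}
\item[(1)] If $0\le b\le p-k$, then $\rho(b)=b$.
\item[(2)] If $b\ge p-k+1$, then $\rho(b)\le b-(p-k+1)$.
\item[(3)] If $0\le b\le p-2$, then $\rho(b)\ge-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(1) follows from~(F3) by induction. Part~(2) holds because
$\rho(p-k+1)\le0$ by Lemma~\ref{la:two} and $\rho(b+1)\le\rho(b)+1$ by~(F3).

For~(3) put $s=p-b\ge2$ and $\ell=\omega_p(\theta^bf)$. Then $\ell>0$, since
$\theta^{b+1}f\not\equiv0\pmod p$. If $\rho(b)\le-2$, then $\ell\le k-2s+2$, so
$\ell+s\le k<p$. Applying (F3) $s$ times gives
$\omega_p(\theta^pf)=\ell+s(p+1)>k+p+1$. This contradicts
$\theta^pf\equiv\theta f\pmod p$.
\end{proof}

\section{Filtrations on the initial $p$-interval}\label{sec:first}

Write $v(i)=\nu_{k+2i}(\theta^if)$. Whenever this is finite, Lemma~\ref{la:nu}(4)
gives
\begin{equation}\label{eq:round}
  t(i)=\lceil v(i)/p\rceil ,
\end{equation}
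so our task is to find $v(i)$. For $a\ge1$ and $n\ge0$ put
\[
  i=a+n(p-1),\qquad c(a,n)=a(a+k-1)-n(2a+k-1),\qquad T_a=pP^p\,\theta^{a-1}f .
\]
We define a remainder $R(a,n)$ and its pole order $e(a,n)$ by
\begin{equation}\label{eq:split}
  \theta^if=c(a,n)\,T_a+R(a,n),\qquad e(a,n)=\nu_{k+2i}\big(R(a,n)\big).
\end{equation}

The pole order of $T_a$ is determined by the cycle modulo~$p$. Indeed, (F3) and
the identity $p(p+1)=2+(p+2)(p-1)$ give
$\omega_p(P^p\theta^{a-1}f)=k+2a+(p+2+\rho(a-1))(p-1)$. By Lemma~\ref{la:nu}(3),
\begin{equation}\label{eq:main}
  \nu_{k+2i}(T_a)=p+2+\rho(a-1)-2n .
\end{equation}
The remainders are controlled by a recursion in~$a$.

\begin{proposition}\label{prop:step}
For $a\ge1$ and $n\ge0$ we have $e(a+1,n)\le e(a,n)+1$. Moreover,
\[
  e(a,0)\le a\qquad\text{and}\qquad e(a,1)\le k+a-2 .
\]
\end{proposition}

\begin{proof}
Modulo~$p$ we have $\theta(P^p)\equiv0$ and $\theta^if\equiv\theta^af$. Hence,
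modulo~$p^2$,
\[
  D_{k+2i}\,T_a\equiv T_{a+1}
  \qquad\text{and}\qquad
  D_{k+2i}\,\theta^if\equiv\theta^{i+1}f-(k+2i)\,T_{a+1}.
\]
Since $c(a+1,n)-c(a,n)=k+2(a-n)\equiv k+2i\pmod p$, we obtain
\[
  D_{k+2i}\,R(a,n)\equiv R(a+1,n)\pmod{p^2},
\]
and Lemma~\ref{la:D} gives the first claim. For the other two it now suffices to
take $a=1$. We have $R(1,0)=D_kf$, so $e(1,0)\le1$ by Lemma~\ref{la:D}. We have
$R(1,1)=\theta^pf+pP^pf$, so $e(1,1)\le k-1$ by Lemma~\ref{la:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
From $k=\omega_p(f)\le\omega_{p^2}(f)\le k$ we get $t(0)=0$. For $i>0$ we compare
the two terms in~\eqref{eq:split} by Lemma~\ref{la:nu}(1), and then
apply~\eqref{eq:round}.

Let $0<i<p$ with $i\ne p-k+1$, and take $(a,n)=(i,0)$. Then $c(i,0)=i(i+k-1)$ is a
unit. Lemma~\ref{la:rho} gives $-1\le\rho(i-1)\le p-2$, so
$p<\nu_{k+2i}(T_i)\le2p$ by~\eqref{eq:main}. Since $e(i,0)\le i<p$, we conclude
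that $p<v(i)\le2p$ and $t(i)=2$.

For $i=p$ take $(a,n)=(1,1)$. Here $c(1,1)=-1$, $\nu_{k+2p}(T_1)=p$, and
$e(1,1)\le k-1$. Hence $v(p)=p$ and $t(p)=1$.

Finally let $i=p-k+1$. Both $c(i,0)$ and $c(p,0)$ are divisible by~$p$, so
$v(i)=e(i,0)$ and $v(p)=e(p,0)$. Proposition~\ref{prop:step} gives $v(i)\le i$ and
$p=v(p)\le v(i)+p-i$. Hence $v(i)=i$ and $t(i)=1$.
\end{proof}

\section{Filtrations on the later $p$-intervals}\label{sec:later}

We pass from $n=0$ and $n=1$ to all~$n$ by interpolation.

\begin{proposition}\label{prop:affine}
For $a\ge2$ and $n\ge0$ we have $e(a,n)\le k+a-2n$.
\end{proposition}

\begin{proof}
Consider the sequences of series $(g_n)_{n\ge0}$ that satisfy
$g_n\equiv g_0+nph\pmod{p^2}$ for some series~$h$ independent of~$n$. They are
closed under sums and products, and they satisfy
$g_n\equiv(1-n)g_0+ng_1\pmod{p^2}$.

The sequence $A^{-2n}$ is of this kind because $A\equiv1\pmod p$. So is
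$c(a,n)T_a$, because $c(a,n)$ is affine in~$n$ and $p$ divides~$T_a$. So is
$\theta^{a+n(p-1)}f$, because for every integer~$m$
\[
  m^{a+n(p-1)}\equiv m^a+n\,m^{a-1}(m^p-m)\pmod{p^2}.
\]
If $p\nmid m$, this is the binomial expansion of $m^a(1+(m^{p-1}-1))^n$. If
$p\mid m$, both sides vanish since $a\ge2$. It follows that
\[
  A^{-2n}R(a,n)\equiv(1-n)\,R(a,0)+n\,A^{-2}R(a,1)\pmod{p^2}.
\]
Take pole orders in weight $k+2a$. By parts (1) and~(2) of Lemma~\ref{la:nu} and
by Proposition~\ref{prop:step},
\[
  e(a,n)+2n\le\max\{e(a,0),\,e(a,1)+2\}\le k+a .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:pole}
Let $i=a+n(p-1)$ with $a\ge2$ and $n\ge0$.
\begin{enumerate}
\item[(1)] If $a\le p-k+1$ and $p\nmid c(a,n)$, then $v(i)=p+1+a-2n$.
\item[(2)] In all other cases $v(i)\le k+a-2n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq:main} and Lemma~\ref{la:rho}, the pole order $\nu_{k+2i}(T_a)$ equals
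$p+1+a-2n$ if $a\le p-k+1$, and is at most $k+a-2n$ otherwise. If $p\mid c(a,n)$,
then $c(a,n)T_a$ vanishes modulo~$p^2$. Since $k<p+1$, both claims follow
from~\eqref{eq:split}, Proposition~\ref{prop:affine}, and Lemma~\ref{la:nu}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $a=n+i'$, so that $i=a+n(p-1)$. If $a=1$, then $i=p$ and Theorem~\ref{thm:A}
applies. Suppose that $a\ge2$. Since
\[
  c(a,n)=i'(i'+k-1)-n^2,
\]
the index $i$ is exceptional exactly when $p\mid c(a,n)$.

If $i$ is not exceptional and $i'\le p-k+1-n$, then Theorem~\ref{thm:pole}(1)
gives $v(i)=p+1+i'-n$. This lies in $(0,p]$ if $i'<n$ and in $(p,2p]$ if
$i'\ge n$. In all other cases Theorem~\ref{thm:pole}(2) gives
$v(i)\le k+i'-n\le p$. Now apply~\eqref{eq:round}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Combine Theorem~\ref{thm:pole}(1) with~\eqref{eq:round}.
\end{proof}

\begin{remark}\label{rm:count}
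The indices $2\le i\le p(p-1)+1$ form one period of the cycle. Each is uniquely of
the form $a+n(p-1)$ with $2\le a\le p$ and $0\le n<p$. Let $2\le a\le p-k+1$. Then
$p\nmid a$, so $p$ cannot divide both $a(a+k-1)$ and $2a+k-1$. Hence $p\mid c(a,n)$
for at most one~$n$ with $0\le n<p$, and Theorem~\ref{thm:C} gives the exact
filtration at no fewer than $(p-k)(p-1)$ positions. This is a proportion of at
least $1-k/p$ of the cycle.
\end{remark}

\end{document}
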